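\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathsf h}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Martingale Hardy and BMO spaces]{Interpolation between noncommutative martingale Hardy and BMO spaces: the complex method and arbitrary functors}
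\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\h_p^c(\M)$ and $\bmo^c(\M)$ be the column conditioned Hardy space and the column little BMO space of a filtered semifinite von Neumann algebra $\M$. We prove that for $0<p<\infty$, $0<\theta<1$ and $1/r=(1-\theta)/p$,
\[
\big[\h_p^c(\M),\bmo^c(\M)\big]_\theta=\h_r^c(\M).
\]
For $p<1$ this solves a problem of Randrianantoanina. The identity is false with $\h_\infty^c(\M)$ in place of $\bmo^c(\M)$.

We also compute the $K$-functional of the couple, for every $p$, from the errors $x^\#$ of best approximation in $\bmo^c(\M)$ by martingales of finite rank. For $p\geq1$ we show that the couple is a Calder\'on--Mityagin couple and that every interpolation functor $\mathfrak F$ produces the space $\{x:x^\#\in\mathfrak F(L_p,L_\infty)\}$. This description fails for $p<1$. The main tool is a sparse atomic decomposition.
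\end{abstract}

\maketitle

\section{Introduction}

In a scale of Hardy spaces, the role of $L_\infty$ is usually taken by a BMO space. For classical martingales, interpolation theorems of this kind go back to Janson and Jones \cite{JJ} and to Weisz \cite{We}. Hardy spaces of noncommutative martingales were introduced by Pisier and Xu \cite{PX} and, in conditioned form, by Junge and Xu \cite{JX}. Musat \cite{Mu} obtained the first interpolation theorem for them. This article is about the couple formed by the column conditioned Hardy space $\h_p^c$ and the column little BMO space $\bmo^c$.

We begin with what is known. Let $0<\theta<1$. Bekjan, Chen, Perrin and Yin \cite{BCPY} proved that
\begin{equation}\label{old1}
[\h_1^c,\bmo^c]_\theta=\h_r^c,\qquad 1/r=1-\theta.
\end{equation}
Randrianantoanina \cite{R1} reached the quasi-Banach range. For $0<p,q<\infty$ and $0<\lambda,\gamma\leq\infty$ he showed that
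\begin{align}
(\h_{p,\lambda}^c,\bmo^c)_{\theta,\gamma}&=\h_{r,\gamma}^c, & 1/r&=(1-\theta)/p,\label{old2}\\
[\h_p^c,\h_q^c]_\theta&=\h_r^c, & 1/r&=(1-\theta)/p+\theta/q.\label{old3}
\end{align}
He asked whether $\bmo^c$ can be the second endpoint in \eqref{old3} when $p<1$. One would like to glue \eqref{old1} to \eqref{old3}, but Wolff's theorem \cite{Wo} is not known for the complex method in general quasi-Banach spaces; see \cite{EK}. Later work has concentrated on the endpoint $L_\infty$. The couple $(\h_p^c,\h_\infty^c)$ is $K$-closed in a couple $(L_p,L_\infty)$ by \cite{R2}, and real interpolation of the unconditioned spaces is treated in \cite{R3,Mo1}. Moyart \cite{Mo2} derived complex interpolation theorems from $K$-closedness, for exponents in $[1,\infty)$. As far as we know, the question has remained open.

We answer it affirmatively: for all $0<p<\infty$,
\begin{equation}\label{new1}
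[\h_p^c,\bmo^c]_\theta=\h_r^c,\qquad 1/r=(1-\theta)/p
\end{equation}
(Theorem~\ref{complex}). In contrast with the real method, $\h_\infty^c$ cannot replace $\bmo^c$ here (Example~\ref{hinfty}).

We then go beyond these two methods. Let $x^\#(u)$ be the distance in $\bmo^c$ from $x$ to the martingales whose conditioned square function has a support of trace at most $u$. Theorem~\ref{Kformula} states that, for all $0<p<\infty$,
\begin{equation}\label{new2}
K(t,x;\h_p^c,\bmo^c)\approx_p\Big(\int_0^{t^p}x^\#(u)^p\,du\Big)^{1/p}.
\end{equation}
This contains \eqref{old2} and also determines the limiting real methods. For $1\leq p<\infty$, Theorem~\ref{retract} gives
\begin{equation}\label{new3}
\mathfrak F(\h_p^c,\bmo^c)=\big\{x: x^\#\in\mathfrak F(L_p,L_\infty)\big\}
\end{equation}
for \emph{every} interpolation functor $\mathfrak F$. It therefore identifies all interpolation spaces of the couple. No regularity of the filtration is assumed, and the restriction $p\geq1$ is necessary (Example~\ref{notCM}). The model for this theorem is the work of Xu \cite{X2,X3,X4} on commutative couples such as $(H^1,H^\infty)$, $(H^1,L_\infty)$ and $(L_p,\mathrm{BMO})$. The function $x^\#$ follows the idea of the best approximation functionals of Peetre and Sparr \cite{PS} and of Frazier and Jawerth \cite{FJ}.

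The proofs rest on a decomposition $x=\sum_j\eps^jb_j$ in which the $b_j$ have the size of atoms and all the sums $\sum_jc_jb_j$, $|c_j|\leq1$, are bounded in $\bmo^c$. The atomic decompositions of \cite{CRX,R1} do not provide this last property. We obtain it in two steps. First we truncate a martingale up to an error of finite rank. As in \cite{R2} this uses Cuculescu's projections \cite{Cu}. We estimate their traces with a determinant, and we complete the truncation by an adapted form of the matrix completion of Arveson \cite{Ar} and Parrott \cite{Pa}. Then we lift the pieces to bounded operators and correct them until they are almost orthogonal.

Section~2 contains the definitions and the decomposition. The interpolation theorems are proved in Section~3. Section~4 treats the unconditioned spaces and gives the two counterexamples.

\section{Definitions and preliminary results}

We write $A\lesssim_pB$ if $A\leq C_pB$ with $C_p$ depending only on $p$, and $A\approx_pB$ if the reverse inequality also holds. Without a subscript the constant is absolute.

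\subsection{Noncommutative spaces and interpolation}
Let $\M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. We denote by $L_0(\M)$ the $\tau$-measurable operators and by $\mu(x)$ the singular value function; see \cite{FK,PX3}. The symbol $L_p$ alone means $L_p(0,\infty)$. Below, $\N$ is a semifinite von Neumann algebra.

For a quasi-Banach couple, $K(t,y;Y_0,Y_1)$ is the infimum of $\|y_0\|_{Y_0}+t\|y_1\|_{Y_1}$ over $y=y_0+y_1$. Recall that $K(t,f;L_p,L_\infty)\approx_p(\int_0^{t^p}\mu(f)^p)^{1/p}$, with equality for $p=1$. The couple is a \emph{Calder\'on--Mityagin couple} if, whenever $K(t,y')\leq K(t,y)$ for all $t$, some linear operator bounded on both spaces maps $y$ to $y'$. The couple $(L_p,L_\infty)$ has this property for $1\leq p<\infty$ \cite{LS}. For $p=1$ the operator can be taken contractive on both spaces; this is Calder\'on's theorem \cite{Ca}.

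We need the following consequence of the $J$-description of $(L_s(\N),L_q(\N))_{\eta,p}=L_p(\N)$ \cite[\S3.11]{BL}, \cite{PX3}. Let $0<s<p<q<\infty$ and $m_{j+1}\geq2m_j\geq0$ for $j\in\Z$. If $\|d_j\|_v\leq\lambda_jm_j^{1/v}$ for $v=s$ and $v=q$, then
\begin{equation}\label{J}
\Big\|\sum_jd_j\Big\|_p^p\lesssim_{s,p,q}\sum_j\lambda_j^pm_j ,
\end{equation}
and the series converges in $L_p(\N)$ when the right side is finite. Indeed, at the lacunary points $t_j=m_j^{1/s-1/q}$ one has $t_j^{-\eta}J(t_j,d_j)\leq\lambda_jm_j^{1/p}$.

We use the complex method as defined in \cite{R1}. Let $\F_0(Y_0,Y_1)$ consist of the finite sums $F(z)=\sum_kf_k(z)y_k$, where $y_k\in Y_0\cap Y_1$ and $f_k$ is bounded and continuous on the strip $0\leq\operatorname{Re}z\leq1$ and analytic inside. Put $N_0(F)=\sup_t\|F(it)\|_{Y_0}$ and $N_1(F)=\sup_t\|F(1+it)\|_{Y_1}$. Then $[Y_0,Y_1]_\theta$ is the completion of $Y_0\cap Y_1$ under
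\[
\|y\|_{[Y_0,Y_1]_\theta}=\inf\big\{\max(N_0(F),N_1(F)):F(\theta)=y\big\}.
\]
Multiplying $F$ by $\kappa^{z-\theta}$ with $\kappa>0$ shows that $\|F(\theta)\|_{[Y_0,Y_1]_\theta}\leq N_0(F)^{1-\theta}N_1(F)^\theta$. By \cite[Theorem~4.1]{X1},
\begin{equation}\label{Lp}
[L_{p_0}(\N),L_{p_1}(\N)]_\theta=L_{p_\theta}(\N)\quad\text{isometrically},
\end{equation}
for $0<p_0,p_1\leq\infty$ and $1/p_\theta=(1-\theta)/p_0+\theta/p_1$.

\subsection{Martingale Hardy spaces and adapted sequences}
Let $(\M_n)_{n\geq1}$ be a filtration of $\M$ with trace preserving conditional expectations $\E_n$. Put $\M_0=\M_1$ and $\E_0=\E_1$.

Fix a Hilbert space $H$ and a rank one projection $e_0$ on $H$. An \emph{$H$-column} over $\M$ is an operator $\xi\in L_0(\M\ot B(H))$ with $\xi=\xi(1\otimes e_0)$. We identify $\M$ with $\M\otimes e_0$, so that $|\xi|\in L_0(\M)$, and we write $\E_n$ for $\E_n\otimes\mathrm{id}$. From now on $\N=\M\ot B(\ell_2(H))$. A column of $\N$ is a sequence $\xi=(\xi_n)_{n\geq0}$ of $H$-columns, and $|\xi|^2=\sum_n|\xi_n|^2$.

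Let $\ZZ$ be the space of all \emph{adapted} sequences $a=(a_n)_{n\geq0}$, meaning that $a_n$ is an $H$-column over $\M_n$. It carries the topology of coordinatewise convergence in measure. For $0<p\leq\infty$ let $X_p$ be the space of adapted columns in $L_p(\N)$. Let $X_*$ be the space of $a\in\ZZ$ with bounded coordinates and
\[
\|a\|_*=\sup_{n\leq N}\Big\|\E_n\sum_{k=n}^N|a_k|^2\Big\|_\infty^{1/2}<\infty .
\]
All these spaces embed continuously in $\ZZ$. For a column $\xi\in L_1(\N)+\N$ put $P\xi=(\E_n\xi_n)_n$. The Kadison--Schwarz inequality and Junge's dual Doob inequality \cite{Ju} give
\begin{equation}\label{P}
\|P\xi\|_*\leq\|\xi\|_\infty,\qquad\|P\xi\|_2\leq\|\xi\|_2,\qquad\|P\xi\|_q\lesssim_q\|\xi\|_q\quad(2<q<\infty).
\end{equation}

\begin{definition}
The \emph{rank} of $a\in\ZZ$ is $\rk a=\tau\big(\bigvee_n\operatorname{supp}|a_n|\big)$. For $u>0$ set
\[
a^\#(u)=\inf\big\{\|a-g\|_*:g\in\ZZ,\ \rk g\leq u\big\}\in[0,\infty].
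\]
\end{definition}

The rank is subadditive, $a^\#$ is nonincreasing, and $(a+b)^\#\leq a^\#+\|b\|_*$. Moreover
\begin{equation}\label{zero}
a^\#(0+)=\|a\|_* .
\end{equation}
To see this, suppose that $\|a-g^{(k)}\|_*\leq\lambda$ and $\rk g^{(k)}\to0$. Then $|a_n-g^{(k)}_n|^2\to|a_n|^2$ boundedly and in measure, hence in the weak$^*$ topology. The $\E_n$ are normal, so $\|a\|_*\leq\lambda$.

We now recall the martingale spaces. The conditioned square function of a martingale $x$ is
\[
s_c(x)=\Big(|x_1|^2+\sum_{n\geq1}\E_n|dx_{n+1}|^2\Big)^{1/2}.
\]
For $p<\infty$, $\h_p^c=\h_p^c(\M)$ is the completion under $\|s_c(x)\|_p$ of the finite bounded martingales supported by a projection of $\M_1$ of finite trace. The space $\h_\infty^c$ consists of the martingales with bounded $s_c(x)$. As in \cite{Pe,R1}, $\bmo^c=\bmo^c(\M)$ is the dual of $\h_1^c$, with the equivalent norm
\[
\max\Big\{\|x_1\|_\infty,\ \sup_{n\leq N}\big\|\E_n|x_N-x_n|^2\big\|_\infty^{1/2}\Big\}.
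\]

We use Junge's representation \cite[Proposition~2.8]{Ju}; see also \cite[\S2.2]{R1}. If $H$ is large enough, there are right $\M_n$-module isometries $u_n$ from $L_2(\M)$ into the $H$-columns over $\M_n$ such that $u_n(x)^*u_n(y)=\E_n(x^*y)$. The image of $L_2(\M_{n+1})\ominus L_2(\M_n)$ is a closed right submodule. It is therefore the range of left multiplication by a projection $Q_n\in\M_n\ot B(H)$. Put $Q_0=1\otimes e_0$ and $Qa=(Q_na_n)_n$. The map $x\mapsto a=(x_1,u_1(dx_2),u_2(dx_3),\dots)$ satisfies $|a|=s_c(x)$ and gives the identifications
\begin{equation}\label{Q}
\h_p^c=QX_p\quad(0<p<\infty),\qquad\bmo^c=QX_* .
\end{equation}
The first is isometric. In the second, $\|a\|_*$ is within a factor $\sqrt2$ of the norm displayed above, and we adopt it as the norm of $\bmo^c$.

The projection $Q$ is contractive on $X_p$ and $X_*$ and does not increase the rank. So $x^\#:=a^\#$ can be computed within $Q\ZZ$, as described in the introduction.

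\subsection{Truncations and liftings}
The first lemma is valid for every exponent $s>0$, with constant one.

\begin{lemma}\label{trunc}
Let $a$ be an adapted column in $L_0(\N)$, and let $s,u,\lambda>0$ satisfy
\[
\frac1u\int_0^u\mu_t(a)^s\,dt<\lambda^s .
\]
Then $a=y+z$ with $y,z\in\ZZ$, $\rk y\leq u$ and $\|z\|_\infty\leq\lambda$.
\end{lemma}

\begin{proof}
Choose $\nu<\lambda$ for which the hypothesis still holds, and put $A_n=\sum_{k\leq n}|a_k|^2$. Starting from $q_{-1}=1$, define projections of $\M_n$ by
\[
\pi_n=\chi_{(\nu^2,\infty)}(q_{n-1}A_nq_{n-1}),\qquad q_n=q_{n-1}-\pi_n .
\]
Then
\begin{equation}\label{cuc}
q_nA_nq_n\leq\nu^2q_n,\qquad q_{n-1}|a|^2q_{n-1}\geq q_{n-1}A_nq_{n-1}\geq\nu^2\pi_n .
\end{equation}
Since $\mu_u(a)<\nu$, each $\pi_n$ has finite trace.

\emph{Step 1: $\tau(1-q_N)\leq u$ for every $N$.} Put $\pi=1-q_N$ and $m=\tau(\pi)$, and assume $m>0$. Let $l_n$ be the left support of $|a|q_n$. These projections decrease. By \eqref{cuc} and Douglas' factorization, there is a contraction $c_n=\pi_nc_nl_{n-1}\in\M$ with
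\[
c_n|a|q_{n-1}=\nu\pi_n .
\]
Multiplying on the right by $q_n$ gives $c_nl_n=0$. Thus the $c_n$ have orthogonal left supports and orthogonal right supports, and $c=\sum_{n\leq N}c_n$ is a contraction.

Consider $v=c|a|\pi\in L_s(\pi\M\pi)$. For $n\leq k\leq N$ we have $\pi_k\leq q_{n-1}$, so $\pi_nv\pi_k=\nu\pi_n\pi_k$. Hence $v=\nu(\pi+w)$, where $w$ is strictly triangular with respect to $\pi_0,\dots,\pi_N$.

If $w$ is bounded, then $\pi+w=\exp L$ in $\pi\M\pi$, with $L$ strictly triangular and thus of trace zero. The Fuglede--Kadison determinant \cite{FuK} of $\pi+w$ is then $1$, and Jensen's inequality gives $\|\pi+w\|_s^s\geq m$. This inequality extends to unbounded $w$, since its finitely many blocks can be approximated in $L_s$ by bounded ones. Consequently
\[
\nu^sm\leq\|v\|_s^s\leq\int_0^m\mu_t(a)^s\,dt .
\]
The averages of $\mu(a)^s$ are nonincreasing, so the choice of $\nu$ forces $m<u$.

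\emph{Step 2: construction of $z$.} We define bounded $H$-columns $z_n$ over $\M_n$ inductively, so that
\[
z_nq_n=a_nq_n\qquad\text{and}\qquad D_n:=\lambda^2-\sum_{k\leq n}|z_k|^2\geq0 .
\]
Put $D_{-1}=\lambda^2$. Suppose $z_k$ is defined for $k<n$, and write $D=D_{n-1}$ and $G=q_nDq_n$. Since $z_kq_n=a_kq_n$ for $k<n$, \eqref{cuc} gives
\[
G=\lambda^2q_n-q_nA_{n-1}q_n\geq|a_nq_n|^2+(\lambda^2-\nu^2)q_n .
\]
So $G$ has an inverse $G^{-1}$ in $q_n\M_nq_n$. Put $z_n=a_nq_nG^{-1}D$. Then $z_nq_n=a_nq_n$ and $|z_n|^2\leq DG^{-1}D$. The operator $D^{1/2}G^{-1}D^{1/2}$ is a projection, so $DG^{-1}D\leq D$ and $D_n\geq0$.

Thus $\|z\|_\infty\leq\lambda$. Every coordinate of $y=a-z$ vanishes on $\bigwedge_nq_n$, and Step~1 gives $\rk y\leq u$.
\end{proof}

Write $\langle a,b\rangle=\sum_n\tau(a_n^*b_n)$. Let $\mathcal D$ be the space of finite adapted sequences with coordinates in $L_1\cap L_\infty$. Part (iii) of the next lemma is the known duality theorem. The proof of (i) is a variation on the proof of that theorem in \cite[Appendix]{PX}.

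\begin{lemma}\label{lift}
\begin{enumerate}[{\rm(i)}]
\item If $\|a\|_*\leq1$ and $\|a\|_2^2\leq m$, then $a=P\xi$ for a column $\xi$ with $\|\xi\|_\infty\leq2$ and $\|\xi\|_2^2\leq4m$.
\item If $\|a\|_*\leq1$ and $\rk a\leq m$, then $\|a\|_q\lesssim_qm^{1/q}$ for all $0<q<\infty$.
\item We have $|\langle a,b\rangle|\leq2\|a\|_*\|b\|_1$ for $a\in X_*$ and $b\in X_1$. Every functional of norm at most one on $X_1$ is given by some $a$ with $\|a\|_*\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(h_n)$ is an increasing adapted sequence of positive operators and $h_{-1}=0$, then
\begin{equation}\label{abel}
\sum_{n\leq N}\tau(|a_n|^2h_n)=\sum_{k\leq N}\tau\Big((h_k-h_{k-1})\,\E_k\sum_{n=k}^N|a_n|^2\Big)\leq\|a\|_*^2\,\tau(h_N).
\end{equation}

(i) Assume $m>0$ and put $t=1/m$. Let $y\in\mathcal D$, and suppose that $y=y'+y''$ in $L_0(\N)$ with $\|y'\|_1+m^{1/2}\|y''\|_2\leq1$. Set
\[
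B_n=\Big(t^2+\sum_{k\leq n}|y_k|^2\Big)^{1/2},\qquad\Phi(v)=(t^2+v^2)^{1/2}-t,\qquad\varphi=\tau\big(\Phi(|y|)\big).
\]
The function $\Phi$ is convex and increasing, and $\Phi(v+w)\leq v+w^2/(2t)$. Since $\mu(y)$ is submajorized by $\mu(y')+\mu(y'')$, we get $\varphi\leq\|y'\|_1+m\|y''\|_2^2/2\leq1$.

The sequence $(B_n)$ increases from $B_{-1}=t$. With $\Delta_n=B_n-B_{n-1}$ we have
\[
\tau(|y_n|^2B_n^{-1})=2\tau(\Delta_n)-\tau(\Delta_nB_n^{-1}\Delta_n)\leq2\tau(\Delta_n).
\]
The Cauchy--Schwarz inequality and \eqref{abel}, applied to $h_n=B_n-t$, now give
\[
|\langle a,y\rangle|^2\leq\sum_n\tau(|y_n|^2B_n^{-1})\sum_n\tau(|a_n|^2B_n)\leq2\varphi\,(tm+\varphi)\leq4 .
\]
By the Hahn--Banach theorem, $\langle a,\cdot\rangle$ is represented on $\mathcal D$ by an operator $\xi$ with $\|\xi\|_\infty\leq2$ and $\|\xi\|_2\leq2m^{1/2}$. We may replace $\xi$ by its first column. Then $P\xi=a$.

(ii) Taking $h_n=\bigvee_{k\leq n}\operatorname{supp}|a_k|$ in \eqref{abel} gives $\|a\|_2^2\leq m$. For $q\leq2$ use H\"older's inequality. For $q>2$ use (i) and \eqref{P}.

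(iii) Let $\|a\|_*\leq1$, and let $e\in\M_1$ be a projection of finite trace. By (i) and (ii), $ae=P\xi_e$ with $\|\xi_e\|_\infty\leq2$. A weak$^*$ cluster point $\xi$ of the $\xi_e$, as $e\uparrow1$, satisfies $P\xi=a$. Hence $\langle a,b\rangle=\tau(\xi^*b)$, which gives the inequality. The last assertion follows from the Hahn--Banach theorem and \eqref{P}.
\end{proof}

\begin{proposition}\label{FS}
Let $0<p<\infty$ and $a\in\ZZ$. Then $a\in X_p$ if and only if $a^\#\in L_p$, and
\[
\|a^\#\|_p\leq4^{1/p}\|a\|_p,\qquad\|a\|_p\lesssim_p\|a^\#\|_p .
\]
\end{proposition}

\begin{proof}
Since $\|z\|_*\leq\|z\|_\infty$, Lemma~\ref{trunc} shows that for every adapted column $a\in L_0(\N)$,
\begin{equation}\label{hardy}
a^\#(u)^s\leq\frac1u\int_0^u\mu_t(a)^s\,dt\qquad(s,u>0).
\end{equation}
The first inequality follows by taking $s=p/2$ and applying Hardy's inequality in $L_2$.

Conversely, let $a^\#\in L_p$ and $\delta>0$. Choose $\lambda_k>a^\#(2^k)$ with $\sum_{k\in\Z}\lambda_k^p2^k\leq2\|a^\#\|_p^p+\delta$. Choose $g_k$ with $\rk g_k\leq2^k$ and $\|a-g_k\|_*\leq\lambda_k$. In $\ZZ$ we have $g_k\to a$ as $k\to\infty$ and $g_k\to0$ as $k\to-\infty$. So $a=\sum_kd_k$ with $d_k=g_{k+1}-g_k$. Here $\rk d_k\leq3\cdot2^k$ and $\|d_k\|_*\leq\lambda_k+\lambda_{k+1}$. Lemma~\ref{lift}(ii) and \eqref{J} finish the proof.
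\end{proof}

\subsection{A sparse atomic decomposition}
Put $R=36$. The next lemma makes a family bounded in $X_*$ behave like a family of disjointly supported functions. The correction it requires is concentrated at the preceding scale.

\begin{lemma}\label{sparse}
Let $m_j\geq Rm_{j-1}\geq0$ for $j\in\Z$. Suppose that $\|a_j\|_*\leq1$ and $\|a_j\|_2^2\leq m_j$. Then $a_j=b_j+y_j$, where
\begin{enumerate}[{\rm(i)}]
\item $\|\sum_jc_jb_j\|_*\leq32\sup_j|c_j|$ for all finitely supported scalar sequences $c$;
\item $\|y_j\|_*\leq12$, and $\|y_j\|_q\lesssim_qm_{j-1}^{1/q}$ for all $0<q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $j$ indexes whole sequences, not their coordinates. Call a family of columns $(\eta_j)$ of $\N$ \emph{admissible} if $\|\eta_j\|_\infty\leq1$ and $\|\eta_j\|_2^2\leq m_j$. We claim that an admissible family can be written as
\begin{equation}\label{step}
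P\eta_j=P\sigma_j+w_j+\tfrac12P\eta_j',
\end{equation}
where $(\eta_j')$ is admissible and
\[
\Big\|\sum_jc_j\sigma_j\Big\|_\infty\leq8\sup_j|c_j|,\qquad\|w_j\|_*\leq3,\qquad\rk w_j\leq17m_{j-1}.
\]

Define
\[
f_j=\bigvee_{i<j}\chi_{(2^{i-j+1},\infty)}(|\eta_i|),\qquad e_j=\bigvee_{i<j}\chi_{(2^{i-j+1},\infty)}(|\eta_i^*|).
\]
Both sequences of projections increase with $j$. By Chebyshev's inequality, $e_j$ and $f_j$ have trace at most $\sum_{i<j}4^{j-1-i}m_i\leq2m_{j-1}$. Put $\sigma_j=(1-e_j)\eta_j(1-f_j)$. For $i<j$,
\[
\|\sigma_i^*\sigma_j\|_\infty\leq\|\eta_i^*(1-e_j)\|_\infty\leq2^{i-j+1},\qquad
\|\sigma_i\sigma_j^*\|_\infty\leq\|\eta_i(1-f_j)\|_\infty\leq2^{i-j+1}.
\]
The Cotlar--Stein lemma gives the bound for $\sum c_j\sigma_j$, because $1+2\sum_{k\geq0}2^{-k/2}<8$.

The remainder $h_j=\eta_j-\sigma_j=\eta_jf_j+e_j\eta_j(1-f_j)$ satisfies $\|h_j\|_\infty\leq2$ and $\|h_j\|_2^2\leq4m_{j-1}$. If $m_{j-1}=0$, put $w_j=z_j=0$. Otherwise apply Lemma~\ref{trunc} to $Ph_j$ with $s=2$, $u=17m_{j-1}$ and $\lambda=1/2$. This gives
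\[
Ph_j=w_j+z_j,\qquad\rk w_j\leq17m_{j-1},\qquad\|z_j\|_\infty\leq\tfrac12 ,
\]
and so $\|w_j\|_*\leq3$. Off the joint right support of the coordinates of $w_j$, the sequences $z_j$ and $Ph_j$ agree. Therefore
\[
\|z_j\|_2^2\leq4m_{j-1}+\tfrac{17}4m_{j-1}\leq\tfrac14m_j .
\]
So $\eta_j'=2z_j$ is admissible. It is also adapted, and \eqref{step} follows.

By Lemma~\ref{lift}(i), $a_j=2P\eta_j$ for an admissible family. Iterating \eqref{step} gives $a_j=b_j+y_j$ with
\[
b_j=2\sum_{l\geq0}2^{-l}P\sigma_j^{(l)},\qquad y_j=2\sum_{l\geq0}2^{-l}w_j^{(l)} .
\]
Now (i) follows from \eqref{P}, and (ii) follows from Lemma~\ref{lift}(ii) and the $\min(q,1)$-triangle inequality.
\end{proof}

\begin{theorem}\label{decomp}
For $0<p<\infty$ there is $\eps=\eps_p\in(0,1)$ with the following property. Let $a\in X_p+X_*$ satisfy $a^\#(\infty)=0$. Then there are numbers $m_j\geq0$ and elements $b_j\in X_p\cap X_*$ such that
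\[
a=\sum_{j\in\Z}\eps^jb_j\quad\text{in }X_p+X_*,
\]
and the following estimates hold. For finitely supported $c$,
\begin{equation}\label{blocks}
\Big\|\sum_jc_jb_j\Big\|_*\lesssim_p\sup_j|c_j|,\qquad\Big\|\sum_jc_jb_j\Big\|_p^p\lesssim_p\sum_j|c_j|^pm_j .
\end{equation}
For $p\leq r<\infty$ and $k\in\Z\cup\{\infty\}$, with $\eps^\infty=0$,
\begin{equation}\label{masses}
\sum_{j\leq k}\eps^{jr}m_j\leq4\eps^{-r}\int_{\{a^\#>\eps^{k+1}\}}a^\#(u)^r\,du .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the masses.} Take any $\eps$ with $R\eps^p\leq1/2$; one more condition is imposed in Step~3. Let $n_j$ be the Lebesgue measure of $\{a^\#>\eps^{j+1}\}$, and put
\[
m_j=\sum_{i\leq j}R^{j-i}n_i .
\]
Summing geometric series, we find
\[
\sum_{j\leq k}\eps^{jr}m_j\leq2\sum_{i\leq k}\eps^{ir}n_i=2\int_0^\infty\sum_{i\leq k:\ \eps^{i+1}<a^\#(u)}\eps^{ir}\,du,
\]
which gives \eqref{masses}. By Proposition~\ref{FS}, $a^\#\in L_p+L_\infty$. Since also $a^\#(\infty)=0$, the right side of \eqref{masses} is finite for $r=p$ and $k<\infty$. So the $m_j$ are finite, $m_j\geq Rm_{j-1}$, and $n_j\to0$ as $j\to-\infty$.

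\emph{Step 2: a first decomposition.} Put $s=\min(p/2,1)$. For a family $\mathbf d=(d_j)$ in $\ZZ$, let $[\mathbf d]$ be the least $C$ such that $\|d_j\|_*\leq C$ and $\|d_j\|_s\leq Cm_j^{1/s}$ for all $j$. This is a complete $s$-norm. By Proposition~\ref{FS} and the bound $d_j^\#\leq\|d_j\|_*$,
\[
\|d_j\|_q\lesssim_{s,q}[\mathbf d]\,m_j^{1/q}\qquad(s\leq q<\infty).
\]
Hence \eqref{J} yields
\begin{equation}\label{pside}
\Big\|\sum_jc_jd_j\Big\|_p^p\lesssim_p[\mathbf d]^p\sum_j|c_j|^pm_j .
\end{equation}
Therefore $\Sigma\mathbf d=\sum_j\eps^jd_j$ defines a bounded linear map into $X_p+X_*$. The part $j\leq0$ converges in $X_p$, and the part $j>0$ converges in $X_*$.

Choose $g_j$ with $\rk g_j\leq2n_j$ and $\|a-g_j\|_*\leq2\eps^{j+1}$. When $n_j=0$ we can take $g_j=0$, by \eqref{zero}. Put $d_j=\eps^{-j}(g_j-g_{j-1})$. Then $\|d_j\|_*\leq4$ and $\rk d_j\leq4m_j$, so $[\mathbf d]\lesssim_p1$ by Lemma~\ref{lift}(ii). The sum telescopes in $\ZZ$, and $\Sigma\mathbf d=a$.

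\emph{Step 3: iteration.} Lemma~\ref{sparse} provides a constant $C_p$, independent of $\eps$ and $(m_j)$, such that any family with $[\mathbf d]\leq1$ splits as $d_j=b_j+y_j$ with
\[
[\mathbf b]\leq C_p,\qquad\Big\|\sum_jc_jb_j\Big\|_*\leq C_p\sup_j|c_j|,\qquad[(y_{j+1})_j]\leq C_p .
\]
We require $\eps\leq1/(2C_p)$. Then $d_j'=\eps y_{j+1}$ satisfies
\[
[\mathbf d']\leq\tfrac12,\qquad\Sigma\mathbf d=\Sigma\mathbf b+\Sigma\mathbf d' .
\]
Apply this repeatedly, starting from the family of Step~2. We obtain families $\mathbf b^{(l)}$ that satisfy the two bounds for $\mathbf b$ with constants $\lesssim_p2^{-l}$. Their sum $\mathbf b$ satisfies $\Sigma\mathbf b=a$, by continuity of $\Sigma$. It also satisfies the first inequality in \eqref{blocks}, and the second follows from \eqref{pside}.
\end{proof}

\section{Interpolation of conditioned Hardy spaces}

We now state the main results. All constants are independent of $\M$ and of the filtration.

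\begin{theorem}\label{Kformula}
Let $0<p<\infty$. For $x\in\h_p^c+\bmo^c$ and $t>0$,
\[
K(t,x;\h_p^c,\bmo^c)\approx_p\Big(\int_0^{t^p}x^\#(u)^p\,du\Big)^{1/p}.
\]
\end{theorem}

\begin{theorem}\label{retract}
For every $x\in\h_1^c+\bmo^c$ there are linear operators
\[
S:(\h_1^c,\bmo^c)\to(L_1,L_\infty),\qquad T:(L_1,L_\infty)\to(\h_1^c,\bmo^c),
\]
bounded at both endpoints by an absolute constant, such that $Sx=x^\#$ and $Tx^\#=x$.

Consequently, for $1\leq p<\infty$, $(\h_p^c,\bmo^c)$ is a Calder\'on--Mityagin couple. For every interpolation functor $\mathfrak F$ on Banach couples,
\[
\mathfrak F(\h_p^c,\bmo^c)=\big\{x\in\h_p^c+\bmo^c:x^\#\in\mathfrak F(L_p,L_\infty)\big\},
\]
and the norm of $x$ is equivalent to that of $x^\#$.
\end{theorem}

\begin{theorem}\label{complex}
Let $0<p<\infty$, $0<\theta<1$ and $1/r=(1-\theta)/p$. Then
\[
\big[\h_p^c(\M),\bmo^c(\M)\big]_\theta=\h_r^c(\M)
\]
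with equivalent quasi-norms. More precisely, $\|x\|_{[\h_p^c,\bmo^c]_\theta}\approx_p\|x^\#\|_r$ for $x\in\h_p^c\cap\bmo^c$, with constants independent of $\theta$.
\end{theorem}

We prove all three theorems for the couple $(X_p,X_*)$, with $H$ arbitrary. By \eqref{Q}, the martingale statements follow on composing with $Q$.

\subsection{Proof of Theorem~\ref{Kformula}}
If $a=g+w$, then $a^\#\leq g^\#+\|w\|_*$. By Proposition~\ref{FS},
\[
\Big(\int_0^{t^p}(a^\#)^p\Big)^{1/p}\lesssim_p\|g\|_p+t\|w\|_* .
\]
Conversely, put $u=t^p$ and let $\delta>0$. Choose $g$ with $\rk g\leq u$ and $\|a-g\|_*\leq a^\#(u)+\delta$. Then $g^\#\leq2a^\#+\delta$ on $(0,u)$, and $g^\#=0$ on $[u,\infty)$. Proposition~\ref{FS} and the monotonicity of $a^\#$ give
\[
\|g\|_p+t\|a-g\|_*\lesssim_p\Big(\int_0^u(a^\#)^p\Big)^{1/p}+t\delta .
\]
Letting $\delta\to0$ completes the proof. \qed

\begin{remark}
Theorem~\ref{Kformula} implies \eqref{old2}. Take $g$ as in the proof. Then $(a-g)^\#(v)\leq\|a-g\|_*$ for all $v$, and $(a-g)^\#(v)\leq a^\#(v-u)$ for $v>u$. Also $\mu_{2u}(a)\leq\mu_u(a-g)\leq u^{-1/q}\|a-g\|_q$. Proposition~\ref{FS} therefore gives
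\[
\mu_{2u}(a)^q\lesssim_qa^\#(u)^q+\frac1u\int_u^\infty(a^\#)^q\qquad(0<q<\infty).
\]
Combine this with \eqref{hardy} and Hardy's inequalities, for $s<r<q$. It follows that $\|a^\#\|_{r,\gamma}\approx_{r,\gamma}\|a\|_{r,\gamma}$. This proves \eqref{old2} for $\lambda=p$, and the general case follows by reiteration.
\end{remark}

\subsection{Proof of Theorem~\ref{retract}}
Fix $a\neq0$ in $W=X_1+X_*$ and write $K(t)=K(t,a;X_1,X_*)$. We first show that $K(t)$ can be computed by testing against $\mathcal D$.

\begin{lemma}\label{norming}
For each $t>0$ there is $\phi\in\mathcal D$ with $\|\phi\|_*\leq1$, $\|\phi\|_1\leq t$ and $|\langle\phi,a\rangle|\geq K(t)/3$.
\end{lemma}

\begin{proof}
We may assume $K(t)=3$. Give $W$ the Hausdorff topology $\sigma(W,\mathcal D)$. Let $B_1$ be the unit ball of $X_1$, and let $B_\infty$ be the set of columns of $\N$ of norm at most one. The set $PB_\infty$ is compact, since $B_\infty$ is weak$^*$ compact.

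The set $B_1$ is closed. Indeed, the coordinates of any $g\in W$ lie in $L_1+L_\infty$. Hence $\|g\|_1$ is the supremum of $|\langle\xi,g\rangle|=|\langle P\xi,g\rangle|$ over the finite sequences $\xi\in B_\infty$ with coordinates in $L_1\cap L_\infty$. For such $\xi$ we have $P\xi\in\mathcal D$.

So $B=B_1+t^{-1}PB_\infty$ is closed and absolutely convex. By \eqref{P} its elements have $K$-functional at most $2$ at $t$, and thus $a\notin B$. Choose $\phi\in\mathcal D$ with $|\langle\phi,a\rangle|>1\geq\sup_{b\in B}|\langle\phi,b\rangle|$. Testing on $B_1$ gives $\|\phi\|_*\leq1$, by Lemma~\ref{lift}(iii). Testing on $t^{-1}PB_\infty$ gives $\|\phi\|_1\leq t$.
\end{proof}

\emph{The operator $S$.} The function $K$ is positive, concave and nondecreasing, and $K(0+)=0$ by Theorem~\ref{Kformula}. Let $\Gamma\geq R$ be an absolute constant, to be fixed shortly. Let $\mathcal J$ be the set of $j\in\Z$ with $\Gamma^j<\sup K$. For $j\in\mathcal J$ choose $t_j$ with $K(t_j)=\Gamma^j$. Concavity gives $t_j\geq\Gamma t_{j-1}$.

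Let $\phi_j$ be given by Lemma~\ref{norming} at $t_j$. Then $\|\phi_j\|_2^2\leq2t_j$ by Lemma~\ref{lift}(iii). Apply Lemma~\ref{sparse} with $m_j=2t_j$; if $\mathcal J\neq\Z$, extend the family by zeros and the masses geometrically. We get $\phi_j=\psi_j+y_j$, where
\[
\Big\|\sum_jc_j\psi_j\Big\|_*\leq32\sup_j|c_j|,\qquad\|y_j\|_*\leq12,\qquad\|y_j\|_1\lesssim t_{j-1}.
\]
In particular $\|\psi_j\|_1\lesssim t_j$. By Lemma~\ref{lift}(iii),
\[
|\langle y_j,a\rangle|\lesssim K(t_{j-1})=K(t_j)/\Gamma .
\]
The implied constant does not depend on $\Gamma$. We can thus fix $\Gamma$ so that $|\langle\psi_j,a\rangle|\geq K(t_j)/6$.

Take disjoint sets $I_j\subset(0,\infty)$ of measure $t_j$, and put
\[
S_0b=\sum_{j\in\mathcal J}t_j^{-1}\langle\psi_j,b\rangle\,\chi_{I_j}.
\]
By Lemma~\ref{lift}(iii), $\|S_0b\|_\infty\lesssim\|b\|_*$. Choosing suitable unimodular $c_j$, we also get $\|S_0b\|_1=\sum_j|\langle\psi_j,b\rangle|\leq64\|b\|_1$.

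Given $t>0$, let $j$ be the largest element of $\mathcal J$ with $t_j\leq t$. Then $K(t)\leq\Gamma K(t_j)$, so
\[
\int_0^t\mu(S_0a)\geq|\langle\psi_j,a\rangle|\geq\frac{K(t)}{6\Gamma}\gtrsim\int_0^ta^\# .
\]
Calder\'on's theorem gives an operator $V$ on $(L_1,L_\infty)$, of norm $\lesssim1$, with $VS_0a=a^\#$. Put $S=VS_0$.

\medskip
\emph{The operator $T$.} Suppose first that $a^\#(\infty)=0$, and apply Theorem~\ref{decomp} with $p=1$. Take disjoint sets $I_j'$ of measure $m_j$, and put $\Lambda=\sum_j\eps^j\chi_{I_j'}$. Given $t>0$, let $k$ be the largest integer with $\eps^{k+1}\geq a^\#(t)$, or $k=\infty$ if $a^\#(t)=0$. Then $\{a^\#>\eps^{k+1}\}\subset(0,t)$ and $\eps^{k+1}\leq a^\#(t)/\eps$. By \eqref{masses},
\[
\int_0^t\mu(\Lambda)\leq\sum_{j\leq k}\eps^jm_j+t\eps^{k+1}\lesssim\int_0^ta^\# .
\]
So $\Lambda=V'a^\#$ for an operator $V'$ on $(L_1,L_\infty)$ of norm $\lesssim1$. Define
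\[
T_0f=\sum_{j:\,m_j>0}\Big(\frac1{m_j}\int_{I_j'}f\Big)b_j .
\]
By \eqref{blocks} and Lemma~\ref{lift}(iii), the series converges in $X_1$ when $f\in L_1$, and in the weak$^*$ topology of $X_*=X_1^*$ when $f\in L_\infty$. Both imply convergence in $\sigma(W,\mathcal D)$. So $T_0:(L_1,L_\infty)\to(X_1,X_*)$ is well defined and has norm $\lesssim1$. Since $b_j=0$ when $m_j=0$, we have $T_0\Lambda=a$. Put $T=T_0V'$.

Now suppose that $\lambda=a^\#(\infty)>0$. Choose $g$ of finite rank with $\|a-g\|_*\leq2\lambda$. Then $g^\#\leq3a^\#$ and $g^\#(\infty)=0$. The first case gives $T_1$ with $T_1g^\#=g$. Let $L(f)$ be the limit of $\frac1N\int_0^Nf$ along a free ultrafilter on the positive integers. This functional vanishes on $L_1$, is contractive on $L_\infty$, and satisfies $L(a^\#)=\lambda$. We can take
\[
Tf=T_1\big(fg^\#/a^\#\big)+\lambda^{-1}L(f)\,(a-g).
\]

\medskip
\emph{The consequences.} By Theorem~\ref{Kformula},
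\[
\int_0^t\mu(Sb)\lesssim\int_0^tb^\#,\qquad\int_0^t(Tf)^\#\lesssim\int_0^t\mu(f)\qquad(t>0).
\]
The Hardy--Littlewood--P\'olya principle and Proposition~\ref{FS} show that $S:X_p\to L_p$ and $T:L_p\to X_p$ are bounded for $1\leq p<\infty$, with norms independent of $a$. Interpolating $S$ and $T$ by $\mathfrak F$ gives the description of $\mathfrak F(X_p,X_*)$.

Finally, suppose that $K(t,b;X_p,X_*)\leq K(t,a;X_p,X_*)$ for all $t$. By Theorem~\ref{Kformula} and \cite{LS}, some operator on $(L_p,L_\infty)$ maps $a^\#$ to $b^\#$. Composing it with the operator $S$ of $a$ and the operator $T$ of $b$ maps $a$ to $b$. \qed

\subsection{Proof of Theorem~\ref{complex}}
By Proposition~\ref{FS}, $X_p\cap X_*\subset X_q$ for $p\leq q<\infty$. The intersection is dense in $X_r$, since it contains the finite bounded sequences of finite rank. By the same proposition, it remains to prove that $\|a\|_{[X_p,X_*]_\theta}\approx_p\|a^\#\|_r$ for $a\in X_p\cap X_*$.

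\medskip
\emph{The upper estimate.} Assume $\|a^\#\|_r=1$ and apply Theorem~\ref{decomp}. Since $a^\#$ is bounded, \eqref{masses} and \eqref{blocks} show that $m_j=0$ and $b_j=0$ for all sufficiently negative $j$. So for each integer $k$,
\[
F_k(z)=\sum_{j\leq k}\eps^{jr(1-z)/p}\,b_j
\]
belongs to $\F_0(X_p,X_*)$. Put $\kappa=(4\eps^{-r})^{1/p}$. Then \eqref{blocks} and \eqref{masses} give $N_0(F_k)\lesssim_p\kappa$ and $N_1(F_k)\lesssim_p1$.

The remainder $\rho_k=a-F_k(\theta)=\sum_{j>k}\eps^jb_j$ tends to zero in $X_*$. It also tends to zero in $X_p$, because $\sum_j\eps^{jp}m_j\lesssim_p\|a^\#\|_p^p<\infty$. The function $\kappa^{z-\theta}F_k(z)+\rho_k$ belongs to $\F_0(X_p,X_*)$ and takes the value $a$ at $\theta$. Letting $k\to\infty$, we obtain
\[
\|a\|_{[X_p,X_*]_\theta}\lesssim_p\kappa^{1-\theta}=4^{1/r}\eps^{-1}\lesssim_p1 .
\]

\medskip
\emph{The lower estimate.} First let $p\geq1$ and $F\in\F_0(X_p,X_*)$. Take the operator $S$ associated with $F(\theta)$ by Theorem~\ref{retract}, and apply \eqref{Lp} to $SF$. This gives
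\begin{equation}\label{banach}
\|F(\theta)^\#\|_r\lesssim N_0(F)^{1-\theta}N_1(F)^\theta .
\end{equation}

For $p<1$ we use the bootstrap argument from Wolff's theorem \cite{Wo}. Let $F\in\F_0(X_p,X_*)$ satisfy $N_0(F),N_1(F)\leq1$. Set $\alpha=1-p$ and $\beta=1-p/2$; these are the parameters corresponding to the exponents $1$ and $2$. The numbers
\[
M_1=\sup_t\|F(\alpha+it)\|_1,\qquad M_2=\sup_t\|F(\beta+it)\|_2
\]
are finite, because $F$ is a finite sum with bounded coefficients.

On the strip $0\leq\operatorname{Re}z\leq\beta$, \eqref{Lp} gives $M_1\leq M_2^{\alpha/\beta}$. The point $\beta$ is the midpoint of $[\alpha,1]$. So on the strip $\alpha\leq\operatorname{Re}z\leq1$, \eqref{banach} for $(X_1,X_*)$ and Proposition~\ref{FS} give $M_2\lesssim M_1^{1/2}$. Since $\alpha<\beta$, the two inequalities imply $M_1\lesssim1$.

If $\theta\leq\alpha$, then \eqref{Lp} on the strip $0\leq\operatorname{Re}z\leq\alpha$ gives $\|F(\theta)\|_r\lesssim1$. Hence $\|F(\theta)^\#\|_r\lesssim4^{1/p}$. If $\theta>\alpha$, then \eqref{banach} on the strip $\alpha\leq\operatorname{Re}z\leq1$ gives $\|F(\theta)^\#\|_r\lesssim1$. \qed

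\section{Applications and counterexamples}

Let $\HH_p^c$ and $\BMO^c$ be the column spaces of \cite{PX}, defined through the unconditioned square function. Take $H=\mathbb C$. The map $x\mapsto dx=(0,dx_1,dx_2,\dots)$ embeds these spaces isometrically in $X_p$ and $X_*$. Part (i) below was obtained in \cite{R1} under the additional assumption $r>1$.

\begin{corollary}
\begin{enumerate}[{\rm(i)}]
\item Let $0<p<\infty$, $0<\theta<1$ and $1/r=(1-\theta)/p$. For $x\in\HH_p^c\cap\BMO^c$,
\[
\|x\|_{\HH_r^c}\lesssim_{p,\theta}\|x\|_{[\HH_p^c,\BMO^c]_\theta}.
\]
\item For $1\leq p<\infty$, $(\HH_p^c,\BMO^c)$ is a Calder\'on--Mityagin couple. For every interpolation functor $\mathfrak F$, the space $\mathfrak F(\HH_p^c,\BMO^c)$ consists of the $x\in\HH_p^c+\BMO^c$ with $(dx)^\#\in\mathfrak F(L_p,L_\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the lower estimate of Theorem~\ref{complex} for $(X_p,X_*)$. For (ii), consider the projection
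\[
a\mapsto(0,a_1,a_2-\E_1a_2,a_3-\E_2a_3,\dots)
\]
onto the martingale difference sequences. It is bounded on $X_p$ for $1<p<\infty$ by Stein's inequality \cite{PX}, and on $X_1$ by the L\'epingle--Yor inequality \cite{Q}. It is bounded on $X_*$ because
\[
\E_n\sum_{k\geq n}|\E_{k-1}a_k|^2\leq\|a_n\|_\infty^2+\E_n\sum_{k>n}|a_k|^2\leq2\|a\|_*^2 .
\]
Compose the operator $T$ of Theorem~\ref{retract} with this projection.
\end{proof}

By \cite{R2}, the endpoints $\h_\infty^c$ and $\bmo^c$ give the same spaces under the real method $(\cdot,\cdot)_{\theta,\gamma}$. The following elementary example shows that the complex method distinguishes them, for all $p$ and $\theta$.

\begin{example}\label{hinfty}
Take the dyadic filtration of $[0,1)$. For $k\geq1$ let $\omega_k$ be the Haar function with values $\pm1$ on $I_k=[0,2^{-k})$. Let $c_k(y)$ be the coefficient of $\omega_k$ in a martingale $y$. Since $s_c(y)^2\geq\sum_k|c_k(y)|^2\chi_{I_k}$,
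\[
\sum_k2^{-k}|c_k(y)|^p\leq2\|y\|_{\h_p^c}^p,\qquad\sum_k|c_k(y)|^2\leq\|y\|_{\h_\infty^c}^2 .
\]
Let $1/r=(1-\theta)/p$ and $x=\sum_{k=1}^N2^{k/r}\omega_k$. Then $\|x\|_{\h_r^c}\approx_rN^{1/r}$.

Suppose that $F\in\F_0(\h_p^c,\h_\infty^c)$ and $F(\theta)=x$. The function
\[
G(z)=\big(2^{-k(1-z)/p}c_k(F(z))\big)_{k=1}^N
\]
satisfies $G(\theta)=(1,\dots,1)$. Its boundary values are bounded by $2^{1/p}N_0(F)$ in $\ell_p$ and by $N_1(F)$ in $\ell_2$. By \eqref{Lp},
\[
\|x\|_{[\h_p^c,\h_\infty^c]_\theta}\geq2^{-1/r}N^{1/r+\theta/2}.
\]
So the quasi-norms of $[\h_p^c,\h_\infty^c]_\theta$ and $\h_r^c$ are not equivalent.
\end{example}

\begin{example}\label{notCM}
Let $0<p<1$, and let $\M_n=\M=L_\infty(0,1)\oplus\mathbb C$ for all $n$, where the atom has mass one. Then $(\h_p^c,\bmo^c)=(L_p(\M),\M)$ and $x^\#=\mu(x)$. The elements $x=1\oplus0$ and $y=0\oplus1$ have the same $K$-functional, and $x^\#=y^\#$. The space $L_p(0,1)$ has no nonzero continuous functional, so no bounded operator on $L_p(\M)$ maps $x$ to $y$.

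The couple is therefore not a Calder\'on--Mityagin couple. Moreover, $L_p(0,1)\oplus0$ is invariant under every bounded operator on $L_p(\M)$. Hence $L_p(0,1)\oplus\mathbb C$, with the quasi-norm $\max(\|f\|_p,M|c|)$, is an exact interpolation space for every $M\geq1$. The ratio of the quasi-norms of $y$ and $x$ in this space is $M$. Thus no description of all interpolation quasi-norms by $x^\#$, with uniform constants, is possible when $p<1$.
\end{example}

All the results have row versions, obtained by taking adjoints. We have not tried to optimize the constants, and we make no claim about the mixed row and column spaces.

\end{document}
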